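\documentclass[10pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Cap}{\operatorname{Cap}}

\title[Regularity, Harnack's inequality, and the Ces\`aro--Nevai condition]{Regular Jacobi matrices, Harnack's inequality, and the Ces\`aro--Nevai condition}
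\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simon conjectured that a Stahl--Totik regular Jacobi matrix with finite gap essential spectrum approaches the isospectral torus in the Ces\`aro sense. Eichinger, Luki\'c, and Young proved this by means of orthogonal rational functions and the Jacobi flow on GMP matrices. We give a short proof of the full theorem, starting from the definition of regularity. Its main step is Harnack's inequality, applied to the determinant of a finite Jacobi matrix as a function of the diagonal entries. The proof requires no GMP matrices, sum rules, ergodic theorems, or results from Kotani theory, and it extends to any essential spectrum of positive capacity.
\end{abstract}

\maketitle

\section{Introduction}

The root asymptotics of orthogonal polynomials on $\bbR$ are governed by the notion of regularity \cite{StahlTotik,Simon07}. Let
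\[
J = \begin{pmatrix}
b_1 & a_1 & & \\
a_1 & b_2 & a_2 & \\
 & a_2 & b_3 & \ddots \\
 & & \ddots & \ddots
\end{pmatrix},
\qquad a_n>0,\quad b_n\in\bbR,
\]
be a bounded Jacobi matrix on $\ell^2(\bbN)$, where $\bbN=\{1,2,\dots\}$, and let $\E=\sigma_\ess(J)$. The matrix $J$ is called regular if
\begin{equation}\label{regular}
\lim_{N\to\infty}(a_1\cdots a_N)^{1/N}=\Cap\E,
\end{equation}
the logarithmic capacity of $\E$. Although \eqref{regular} prescribes a single number, it strongly restricts the local behavior of both coefficient sequences. The purpose of this paper is to give a simple proof of this fact.

The local models are two-sided Jacobi matrices $H$, which act on $\ell^2(\bbZ)$ and have bounded coefficients $a_n(H),b_n(H)$, $n\in\bbZ$. For finite and infinite matrices alike, we write $e_n$ for the standard basis vectors and
\[
g_n(z;H)=\langle e_n,(H-z)^{-1}e_n\rangle,\qquad z\in\bbC_+ .
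\]
This is a Herglotz function, so it has a finite boundary value $g_n(x+i0;H)$ at Lebesgue-a.e.\ $x\in\bbR$. A two-sided matrix $H$ is called reflectionless on $\E$ if
\begin{equation}\label{reflectionless}
\Re g_n(x+i0;H)=0\qquad\text{for all $n\in\bbZ$ and Lebesgue-a.e.\ $x\in\E$.}
\end{equation}

Let $\E$ be a compact finite gap set, that is, a finite union of compact intervals of positive length. Its isospectral torus $\cT_\E$ consists of the two-sided Jacobi matrices $H$ which have all $a_n(H)>0$, have spectrum $\E$, and are reflectionless on $\E$. We write $H^+$ for the restriction of $H$ to $\ell^2(\bbN)$ and set $\cT_\E^+=\{H^+\mid H\in\cT_\E\}$. This is the description of the torus given in \cite[Section 5]{Simon09}. It is classical that the elements of $\cT_\E^+$ are almost periodic and have $\sigma_\ess=\sigma_\ac=\E$ \cite[Chapters 8, 9]{Teschl}, \cite{CSZ,SY}; these are the terms in which the torus is introduced in \cite{ELY}. Our proof uses only the definition above. Distances between half-line matrices are measured by
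\begin{equation}\label{metric}
d(J,\tilde J)=\sum_{k=1}^\infty e^{-k}\bigl(|a_k-\tilde a_k|+|b_k-\tilde b_k|\bigr),
\qquad
d(J,\cT_\E^+)=\inf_{\tilde J\in\cT_\E^+}d(J,\tilde J).
\end{equation}
With $S_+e_n=e_{n+1}$, the matrix $(S_+^*)^mJS_+^m$ is $J$ with its first $m$ rows and columns removed.

\begin{theorem}[Eichinger--Luki\'c--Young {\cite[Theorem 1.10]{ELY}}]\label{thm:main}
Let $J$ be a regular Jacobi matrix whose essential spectrum $\E$ is a compact finite gap set. Then
\begin{equation}\label{CN}
\lim_{N\to\infty}\frac1N\sum_{m=1}^N d\bigl((S_+^*)^mJS_+^m,\cT_\E^+\bigr)=0.
\end{equation}
\end{theorem}

Property \eqref{CN} is known as the Ces\`aro--Nevai condition, after its unit circle counterpart in \cite{GK}. Simon stated Theorem~\ref{thm:main} as \cite[Conjecture 5.1]{Simon09}. Using \cite{DKS}, he proved it when all bands of $\E$ have equal harmonic measure. Kr\"uger \cite{Krueger} treated arbitrary finite gap sets, but assumed $\inf_n a_n>0$, which does not follow from regularity. He averages the shifts of $J$ to obtain an invariant measure and decomposes it into ergodic components. He then identifies their Lyapunov exponents through the Ruelle--Oseledec theorem and the Thouless formula, and invokes Kotani's theorem \cite{Kotani,Simon83}. The general case was settled in \cite{ELY} along Simon's lines. That proof develops a regularity theory for orthogonal rational functions and then carries Ces\`aro estimates through Yuditskii's analysis \cite{Yuditskii} of the Jacobi flow on GMP matrices.

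We replace all of this machinery by one inequality for finite matrices. In particular, the results of \cite{ELY} on rational functions are neither used nor reproved here. Let $J_N$ be the upper left $N\times N$ block of $J$.

\begin{lemma}\label{lem:harnack}
For any Jacobi matrix $J$, any $N\in\bbN$, any $z=x+iy\in\bbC_+$, and any $\eta\in(0,y)$,
\begin{equation}\label{key}
(y-\eta)\sum_{n=1}^N|g_n(z;J_N)|\le\log\frac{|\det(J_N-z)|}{\eta\,a_1\cdots a_{N-1}}.
\end{equation}
\end{lemma}

Let us indicate why this suffices. Denote by $G_\E$ the Green function of $\overline{\bbC}\setminus\E$ with pole at $\infty$. For regular $J$, the lemma bounds the average of $|g_n|$, in the limit of large $N$, by $G_\E/y$. The average of $\Im g_n$ tends to $\partial_yG_\E$. Since $G_\E$ vanishes on $\E$, these two quantities have the same boundary values there, which forces $\Re g_n$ to vanish.

The geometry of $\E$ plays almost no role in this argument. For a compact set $\E\subset\bbR$, let $\cR_\E^+$ be the set of restrictions $H^+$ of the two-sided Jacobi matrices which have all $a_n(H)>0$, obey $\sigma(H)\subset\E$, and are reflectionless on $\E$.

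\begin{theorem}\label{thm:general}
Let $J$ be a regular Jacobi matrix whose essential spectrum $\E$ has positive capacity. Then \eqref{CN} holds with $\cR_\E^+$ in place of $\cT_\E^+$.
\end{theorem}

Several of the ideas below come from earlier work. The closest is Kr\"uger's paper \cite{Krueger}, from which we take the passage to a limit of averaged shifts. Invariant measures on a space where $a_n=0$ is allowed, with $\log a_0$ integrable, are studied by Hur--Remling \cite{HR}. The maximum principle argument which identifies the growth rate $\gamma$ of the determinants with $G_\E$ is standard in the theory of regularity \cite{StahlTotik,Simon07}. The comparison of $\gamma/y$ with $\partial_y\gamma$ is Kotani's idea \cite{Kotani}, and for ergodic operators the averaged form of \eqref{key} follows from the estimates on half-line Weyl functions in \cite{Kotani,Simon83}. Harmonic dependence of the Lyapunov exponent on a complex potential was exploited by Avila \cite{Avila}, and the analytic disk in Section~\ref{sec:harnack} is the one commonly used to prove the Schwarz lemma on the polydisk; see \cite{Knese}. Our contribution is to obtain the deterministic bound \eqref{key} from that disk, and to observe that it gives Theorem~\ref{thm:main} directly, with no Weyl functions, transfer matrices, or lower bound on $a_n$.

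Section~\ref{sec:harnack} contains the proof of Lemma~\ref{lem:harnack}. In Section~\ref{sec:averages}, we let $N\to\infty$ in \eqref{key}. In Section~\ref{sec:proof}, we let $y\to0$ and deduce both theorems.

\section{Finite Jacobi matrices and Harnack's inequality}\label{sec:harnack}

The idea is to give each site its own spectral parameter. The right-hand side of \eqref{key} remains nonnegative, and its partial derivatives are given by the $g_n$.

\begin{proof}[Proof of Lemma~\ref{lem:harnack}]
Let $W=\diag(w_1,\dots,w_N)$ with $\Im w_n\ge\eta$ for all $n$. Then $|\Im\langle u,(J_N-W)u\rangle|\ge\eta\|u\|^2$ for all $u\in\bbC^N$, so $J_N-W$ is invertible and $\|(J_N-W)^{-1}\|\le1/\eta$. Deleting the last row and the first column of $J_N-W$ leaves a triangular matrix with diagonal $a_1,\dots,a_{N-1}$. Hence, by Cramer's rule,
\begin{equation}\label{cramer}
\frac{a_1\cdots a_{N-1}}{|\det(J_N-W)|}=|\langle e_1,(J_N-W)^{-1}e_N\rangle|\le\frac1\eta .
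\end{equation}

Abbreviate $g_n=g_n(z;J_N)$ and choose $\theta_n$ with $|\theta_n|=1$ and $\theta_ng_n=i|g_n|$. For $\zeta$ in the unit disk $\bbD$, let $W(\zeta)$ be the diagonal matrix with entries
\[
w_n(\zeta)=x+i\eta+i(y-\eta)\frac{1+\theta_n\zeta}{1-\theta_n\zeta}.
\]
Then $\Im w_n(\zeta)>\eta$, $w_n(0)=z$, and $w_n'(0)=2i(y-\eta)\theta_n$. By \eqref{cramer}, the function
\[
h(\zeta)=\log\frac{|\det(J_N-W(\zeta))|}{\eta\,a_1\cdots a_{N-1}}
\]
is harmonic and nonnegative on $\bbD$. Its derivative at $0$ along the real axis is
\[
h'(0)=-\Re\tr\bigl((J_N-z)^{-1}W'(0)\bigr)=2(y-\eta)\sum_{n=1}^N|g_n|.
\]
Harnack's inequality $h(r)\le\frac{1+r}{1-r}h(0)$, $0\le r<1$, gives $h'(0)\le2h(0)$, which is \eqref{key}.
\end{proof}

\section{Averages of shifts and regularity}\label{sec:averages}

Let $J$ and $\E$ be as in Theorem~\ref{thm:main}. We need only the defining properties of the Green function: $G_\E$ is continuous on $\bbC$, harmonic on $\bbC\setminus\E$, and zero on $\E$, and
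\begin{equation}\label{green}
G_\E(z)=\log|z|-\log\Cap\E+o(1),\qquad z\to\infty.
\end{equation}

Let $\Omega$ be the set of two-sided Jacobi matrices $H$ with $0\le a_n(H)\le\|J\|$ and $|b_n(H)|\le\|J\|$ for all $n$. It is compact and metrizable in the product topology. Let $T:\Omega\to\Omega$ be the shift, $a_n(TH)=a_{n+1}(H)$, $b_n(TH)=b_{n+1}(H)$. For continuous $f:\bbR\to\bbC$, we have
\[
\langle e_0,f(T^mH)e_0\rangle=\langle e_m,f(H)e_m\rangle,
\]
and this depends continuously on $H\in\Omega$. Indeed, continuity is clear for polynomials $f$, and follows in general by uniform approximation, since $\|H\|\le3\|J\|$.

We regard $J$ and $J_N$ as points of $\Omega$ by setting all missing coefficients equal to zero. This adds a zero direct summand, so it does not affect $\langle e_m,f(J)e_m\rangle$ for $m\ge1$ or $\langle e_m,f(J_N)e_m\rangle$ for $1\le m\le N$.

Let $\beta$ be any weak limit point of the probability measures $\frac1N\sum_{m=1}^N\delta_{T^mJ}$ on $\Omega$. In this section, $\lim_N$ denotes the limit along a subsequence on which they converge to $\beta$. For every $\Phi\in C(\Omega)$,
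\begin{equation}\label{averages}
\int\Phi\,d\beta=\lim_N\frac1N\sum_{m=1}^N\Phi(T^mJ)=\lim_N\frac1N\sum_{m=1}^N\Phi(T^mJ_N).
\end{equation}
To see the second equality, note that if $\Phi$ depends only on the coefficients with $|n|\le L$, then the two sums differ in at most $L+1$ terms; such functions, for all $L$, are dense in $C(\Omega)$. The first equality, applied to $\Phi\circ T-\Phi$, shows that $\beta$ is $T$-invariant.

\begin{lemma}\label{lem:support}
For $\beta$-a.e.\ $H$, we have $a_n(H)>0$ for all $n\in\bbZ$ and $\sigma(H)\subset\E$.
\end{lemma}

\begin{proof}
By \eqref{averages} and \eqref{regular}, for every $\delta>0$,
\[
\int\log(a_0(H)+\delta)\,d\beta(H)\ge\lim_N\frac1N\sum_{m=1}^N\log a_m=\log\Cap\E>-\infty .
\]
Letting $\delta\downarrow0$ shows, by monotone convergence, that $a_0(H)>0$ for $\beta$-a.e.\ $H$. By invariance, the same holds for every $a_n(H)$.

Let $f(t)=\dist(t,\E)$. Since $f$ vanishes on $\sigma_\ess(J)$, the operator $f(J)$ on $\ell^2(\bbN)$ is compact, so $\langle e_m,f(J)e_m\rangle\to0$ as $m\to\infty$. By \eqref{averages} and invariance, $\int\langle e_n,f(H)e_n\rangle\,d\beta(H)=0$ for all $n$. Since $f(H)\ge0$, this implies $f(H)=0$, that is, $\sigma(H)\subset\E$, for $\beta$-a.e.\ $H$.
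\end{proof}

\begin{lemma}\label{lem:twoaverages}
For all $z=x+iy\in\bbC_+$,
\begin{equation}\label{twoaverages}
\int|g_0(z;H)|\,d\beta(H)\le\frac{G_\E(z)}{y},
\qquad
\int\Im g_0(z;H)\,d\beta(H)=\partial_yG_\E(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the $\beta$-average of the spectral measures of $H$ and $e_0$. By \eqref{averages}, for continuous $f$,
\begin{equation}\label{dos}
\int f\,d\nu=\int\langle e_0,f(H)e_0\rangle\,d\beta(H)=\lim_N\frac1N\tr f(J_N).
\end{equation}
By Lemma~\ref{lem:support}, $\nu$ is a probability measure on $\E$, so
\[
\gamma(z)=\int\log|t-z|\,d\nu(t)-\log\Cap\E
\]
is harmonic on $\bbC\setminus\E$. For $z\in\bbC_+$, regularity and \eqref{dos} with $f(t)=\log|t-z|$ give
\[
\gamma(z)=\lim_N\frac1N\log\frac{|\det(J_N-z)|}{a_1\cdots a_{N-1}}.
\]
Divide \eqref{key} by $N$, pass to the limit using \eqref{averages} with $\Phi=|g_0(z;\cdot)|$, and then let $\eta\downarrow0$. This gives
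\begin{equation}\label{gammabound}
y\int|g_0(z;H)|\,d\beta(H)\le\gamma(z).
\end{equation}
In particular, $\gamma\ge0$ on $\bbC_+$, and hence on $\bbC\setminus\E$ by symmetry and continuity.

By \eqref{green}, $\gamma-G_\E$ extends to a harmonic function on the connected set $\overline{\bbC}\setminus\E$, with value $0$ at $\infty$. Its lower limit at every point of $\E$ is nonnegative, because $\gamma\ge0$ and $G_\E$ tends to $0$ there. By the maximum principle, $\gamma-G_\E\ge0$. The minimum is thus attained at the interior point $\infty$, so $\gamma=G_\E$.

The first claim is now \eqref{gammabound}. The second follows from $\partial_y\log|t-z|=\Im\frac1{t-z}$ and \eqref{dos}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

\begin{proposition}\label{prop:torus}
Under the assumptions of Theorem~\ref{thm:main}, let $\beta$ be any weak limit point of $\frac1N\sum_{m=1}^N\delta_{T^mJ}$. Then $\beta$-a.e.\ $H$ belongs to $\cT_\E$.
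\end{proposition}

\begin{proof}
Let $x$ be an interior point of $\E\subset\bbR$. By the Schwarz reflection principle, the restriction of $G_\E$ to $\bbC_+$ extends harmonically to a neighborhood of $x$, with value $0$ at $x$. Therefore
\begin{equation}\label{boundary}
\lim_{y\downarrow0}\left(\frac{G_\E(x+iy)}{y}-\partial_yG_\E(x+iy)\right)=0.
\end{equation}
For $k\in\bbN$, consider the nonnegative, jointly continuous functions
\[
u_k(x,H)=|g_0(x+i/k;H)|-\Im g_0(x+i/k;H).
\]
By \eqref{twoaverages} and \eqref{boundary}, $\int u_k(x,H)\,d\beta(H)\to0$ for a.e.\ $x\in\E$. Fatou's lemma, applied to the inner integral, gives
\[
\int_\E\int_\Omega\liminf_{k\to\infty}u_k(x,H)\,d\beta(H)\,dx=0 .
\]
By Tonelli's theorem, for $\beta$-a.e.\ $H$ the integrand vanishes at a.e.\ $x\in\E$. Wherever the finite boundary value $g_0(x+i0;H)$ exists, the integrand equals $|g_0(x+i0;H)|-\Im g_0(x+i0;H)$. Thus $\Re g_0(x+i0;H)=0$ for a.e.\ $x\in\E$. Since $g_n(z;H)=g_0(z;T^nH)$ and $\beta$ is invariant, $\beta$-a.e.\ $H$ obeys \eqref{reflectionless}.

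In view of Lemma~\ref{lem:support}, it remains to check that \eqref{reflectionless} implies $\E\subset\sigma(H)$. Otherwise, $\E\setminus\sigma(H)$ would contain an open interval. On that interval $g_0(\cdot\,;H)$ would be analytic and real, hence zero by \eqref{reflectionless}. It would then vanish identically, contradicting $\Im g_0>0$ on $\bbC_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Formula \eqref{metric} also makes sense when some $a_k$ vanish, so we may define $\Phi(H)=d(H^+,\cT_\E^+)$ on $\Omega$. This function is continuous, because $|\Phi(H)-\Phi(\tilde H)|\le d(H^+,\tilde H^+)$, and it vanishes on $\cT_\E\cap\Omega$. The average in \eqref{CN} is $\frac1N\sum_{m=1}^N\Phi(T^mJ)$. Choose a subsequence along which it tends to its upper limit. By compactness of $\Omega$, along a further subsequence the measures $\frac1N\sum_{m=1}^N\delta_{T^mJ}$ converge weakly to some $\beta$. The upper limit then equals $\int\Phi\,d\beta$, which is zero by Proposition~\ref{prop:torus}.
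\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The finite gap assumption was used for the inclusion $\E\subset\sigma(H)$, which is no longer claimed, for the inequality $\gamma\ge G_\E$, and for \eqref{boundary} at a.e.\ $x\in\E$. We verify the last two for any compact $\E\subset\bbR$ with $\Cap\E>0$, using standard facts from \cite[Chapters 3, 4]{Ransford}. We have
\[
G_\E(z)=\int\log|t-z|\,d\rho_\E(t)-\log\Cap\E,
\]
where $\rho_\E$ is the equilibrium measure. This function is bounded on bounded sets. It tends to $0$ at every point of $\E$ outside a polar set, and that set has Lebesgue measure zero.

Since $\gamma\ge0$, the harmonic function $G_\E-\gamma$ on $\overline{\bbC}\setminus\E$ is bounded above, and its upper limit is at most $0$ at every point of $\E$ outside a polar set. By the extended maximum principle \cite[Theorem 3.6.9]{Ransford}, these two properties imply $G_\E-\gamma\le0$.

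Next, $\pi^{-1}\partial_yG_\E(x+iy)$ is the Poisson integral of $\rho_\E$, so $\partial_yG_\E(x+iy)$ has a finite limit as $y\downarrow0$ for a.e.\ $x$. If in addition $G_\E(x+iy)\to0$, the mean value theorem shows that $G_\E(x+iy)/y$ has the same limit. Hence \eqref{boundary} holds for a.e.\ $x\in\E$.

It follows as before that $H^+\in\cR_\E^+$ for $\beta$-a.e.\ $H$; in particular, $\cR_\E^+$ is nonempty. The proof of Theorem~\ref{thm:main} now applies with $\Phi(H)=d(H^+,\cR_\E^+)$.
\end{proof}

\end{document}
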